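\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Mod}{\operatorname{Mod}}

\title{An unconditional support theorem for exponential metrics of log-correlated Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

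\begin{document}
\maketitle

\begin{abstract}
Let $h$ be a log-correlated Gaussian field on $\R^d$, $d\ge2$. Suppose that $h$ determines a length metric $D_h$ inducing the Euclidean topology and a fully supported Radon measure $\mu_h$, and that adding a smooth function $f$ to $h$ rescales them by $e^{\xi f}$ and $e^{\gamma f}$. We prove that if $\gamma\ne\xi$, then $(h,D_h,\mu_h)$ has full support: the field, the metric and the measure approximate three unrelated targets at once with positive probability. We assume no locality, scale covariance or moment bound, and we show that the conclusion can fail when $\gamma=\xi$. This makes the support theorem of Contreras Hip and Gwynne unconditional in every dimension, removes its bounded compactness assumption, and extends it to critical Liouville quantum gravity. We also determine the support of the supercritical metric. The main ingredients are a zero-one law argument showing that a modulus of path families vanishes, and a deterministic approximation theorem for conformal rescalings of an arbitrary length metric.
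\end{abstract}

\tableofcontents

\section{Introduction}

Liouville quantum gravity (LQG) is the random geometry obtained by exponentiating the planar Gaussian free field $h$. It carries a measure $\mu_h$, which is a Gaussian multiplicative chaos, and a metric $D_h$, constructed in \cite{DDDF,GM} in the subcritical phase and in \cite{DG23} in the critical and supercritical phases. For log-correlated Gaussian fields on $\R^d$, Ding, Gwynne and Zhuang \cite{DGZ} obtained analogous metrics as subsequential limits.

This paper is about which geometries these objects can approximate. Contreras Hip and Gwynne \cite{CG23} proved that, with positive probability, $(D_h,\mu_h)$ is close to any given boundedly compact length metric and any given locally finite measure. Their theorem covers subcritical LQG in the plane. For $d\ge3$ it is conditional on a list of axioms which includes exact scale covariance, and on three further assumptions: $\xi<1$, $\gamma/\xi>d$, and a moment of order greater than $d$ for diameters. Contreras Hip and Zhuang \cite{CZ} have since shown that the subsequential limits satisfy a weaker list of axioms and the moment bound. Scale covariance is left open there, and to our knowledge it is still open.

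We show that Weyl scaling is the only transformation rule that a support theorem needs. The resulting theorem applies to all of the subsequential limits, and it prescribes the field as well as the metric and the measure.

\subsection{Measure and metric definitions}

Throughout, $d\ge2$, $B_r(x)$ is an open Euclidean ball, $B_r=B_r(0)$, and $\sigma$ is the uniform probability measure on $\partial B_1$. We let $h$ be the \textbf{log-correlated Gaussian field} on $\R^d$, with covariance $\log(1/|x-y|)$ modulo constants, normalized to have average zero over $\partial B_1$; see \cite{LSSW}. We use three spaces.
\begin{itemize}
\item $\cX=\bigcap_{s>0}H^{-s}_{\rm loc}(\R^d)$, a separable Fr\'echet space which a.s.\ contains $h$.
\item $\cL$, the length metrics on $\R^d$ which induce the Euclidean topology, with the topology of local uniform convergence on $\R^d\times\R^d$. They need not be complete.
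\item $\cM$, the Radon measures on $\R^d$, with the vague topology.
\end{itemize}
For $D\in\cL$ and a path $P$ of finite $D$-length, let $\ell_{D,P}$ be the image in $\R^d$ of arclength measure along $P$. For a positive continuous function $\rho$, put
\[
(\rho\cdot D)(x,y)=\inf_{P:x\to y}\int\rho\,d\ell_{D,P}.
\]
Let $\cT=\{\phi-\int\phi\,d\sigma:\phi\in C_c^\infty(\R^d)\}$. For $f\in\cT$, the laws of $h+f$ and $h$ are equivalent, so a measurable function of $h$ can be evaluated at $h+f$.

\begin{defn}\label{def:weyl}
Let $\xi,\gamma>0$. A \textbf{$\xi$-Weyl metric} is a measurable map $h\mapsto D_h\in\cL$ such that, for each $f\in\cT$, a.s.\ $D_{h+f}=e^{\xi f}\cdot D_h$. A \textbf{$\gamma$-Weyl measure} is a measurable map $h\mapsto\mu_h\in\cM$ such that a.s.\ $\mu_h$ charges every nonempty open set and, for each $f\in\cT$, a.s.\ $\mu_{h+f}=e^{\gamma f}\mu_h$.
\end{defn}

Taking this rule as the defining property of Gaussian multiplicative chaos is an idea of Shamov \cite{Sha}.

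\subsection{Main results}

\begin{theorem}\label{main}
Let $D_h$ be a $\xi$-Weyl metric and $\mu_h$ a $\gamma$-Weyl measure, with $\gamma\ne\xi$. Almost surely, the orbit
\[
\big\{(h+f,\ e^{\xi f}\cdot D_h,\ e^{\gamma f}\mu_h):f\in\cT\big\}
\]
is dense in $\cX\times\cL\times\cM$. Moreover, $(h,D_h,\mu_h)$ belongs to each nonempty open subset of $\cX\times\cL\times\cM$ with positive probability.
\end{theorem}

To compare with \cite{CG23}, fix $g\in\cX$, $\fd\in\cL$, $\fm\in\cM$, $\chi\in C_c^\infty(\R^d)$ and $s,R,\e>0$. After multiplication by a cutoff, vague convergence gives Prokhorov convergence. So with positive probability we simultaneously have
\begin{gather*}
\|\chi(h-g)\|_{H^{-s}}<\e,\qquad \sup_{x,y\in[-R,R]^d}|D_h(x,y)-\fd(x,y)|<\e,\\
\fm(A)\le\mu_h(A_\e)+\e\quad\text{and}\quad\mu_h(A)\le\fm(A_\e)+\e\quad\text{for all Borel }A\subset[-R,R]^d,
\end{gather*}
where $A_\e$ is the open Euclidean $\e$-neighborhood of $A$. The last three bounds are the conclusion of \cite{CG23}. Here $\fd$ need not be boundedly compact, which confirms an expectation stated in a footnote of that paper.

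The one condition on the exponents cannot be dropped.

\begin{prop}\label{sharp}
Let $d=2$. For some $\xi>0$ there are a $\xi$-Weyl metric and a $\xi$-Weyl measure whose joint law does not have full support in $\cL\times\cM$.
\end{prop}

\subsection{Applications to exponential metrics and LQG}

\begin{cor}\label{cor}
The conclusions of Theorem~\ref{main} hold in each of the following cases.
\begin{enumerate}
\item[(a)] $d\ge2$, $\gamma\in(0,\sqrt{2d})$, $\mu_h$ is the $\gamma$-Gaussian multiplicative chaos measure, and $D_h$ is any weak $\gamma$-exponential metric in the sense of \cite{CZ}. This includes every subsequential limit of the approximations considered there.
\item[(b)] $d=2$, $\gamma=2$, and $D_h$ and $\mu_h$ are the critical LQG metric and measure.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases $\mu_h$ has full support and is the limit in probability of deterministic multiples of $e^{\gamma h_\e}dx$, with $h_\e$ a mollification of $h$ \cite{Ber,Pow}. Hence it is a $\gamma$-Weyl measure.

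In case (a), the axioms of \cite[Section 1.2]{CZ} include that $D_h\in\cL$ and that Weyl scaling holds with exponent $\xi$. By \cite[Section 1.3]{CZ}, the Hausdorff dimension of $(\R^d,D_h)$ is $\gamma/\xi$. This is at least the topological dimension $d$, so $\gamma\neq\xi$.

In case (b), $D_h$ is a length metric satisfying Weyl scaling with exponent $\xi_{\rm crit}\in[0.4135,0.4189]$ \cite[Sections 1.2 and 1.3]{DG23}, and it induces the Euclidean topology \cite{DG21}.
\end{proof}

For $d=2$ and $\xi>\xi_{\rm crit}$, the LQG metric has a dense set of points at infinite distance from all others, so uniform approximation is impossible. The natural topology is then the one on lower semicontinuous functions \cite[Definition 1.2]{DG23}. It is metrizable, and $D_n\to D$ means that $\liminf D_n(x_n,y_n)\ge D(x,y)$ whenever $(x_n,y_n)\to(x,y)$, and that for each $(x,y)$ some such sequence has $D_n(x_n,y_n)\to D(x,y)$.

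\begin{theorem}\label{super}
Let $d=2$, let $\xi>0$ be arbitrary, and let $D_h$ be the LQG metric with parameter $\xi$. In the topology on lower semicontinuous functions, the closed support of the law of $D_h$ is exactly the closure of $\cL$.
\end{theorem}

\subsection{Outline}

Adding a smooth function to $h$ is a standard way to produce events of positive probability for LQG; see \cite[Section 4.1]{DDG}. In \cite{CG23}, this is combined with a first passage percolation limit which makes the metric nearly Euclidean. That step is the one which needs scale covariance and moments, and we avoid it.

We first make distances very large while keeping the total mass very small. The obstruction to doing so is a $p$-modulus in the sense of Fuglede \cite{Fug}, with $p=\gamma/\xi$. For $p<1$ it vanishes for elementary reasons. For $p>1$ there is a unique extremal density $\rho_*$, and the measure $\rho_*^p\mu_h$ does not change when a function is added to $h$. It is therefore deterministic. But $\mu_h$ is singular to every deterministic measure (Section~\ref{sec:prelim}), so the modulus is zero.

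Next we show that a sufficiently large length metric can be brought close to any target by \emph{decreasing} the conformal factor, which keeps the mass small. These two steps are in Section~\ref{sec:approx}. In Section~\ref{sec:change} we adjust the measure and then the field. Section~\ref{sec:further} proves Theorem~\ref{super} and Proposition~\ref{sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Length metrics}

We use the following standard facts about $D\in\cL$; see \cite[Chapter 2]{BBI}.
\begin{enumerate}
\item[(L1)] For continuous $f$, we have $e^f\cdot D\in\cL$ and $\ell_{e^f\cdot D,P}=e^f\ell_{D,P}$. Hence $e^g\cdot(e^f\cdot D)=e^{f+g}\cdot D$, and the ratio of $e^f\cdot D$ to $D$ lies between $e^{\inf f}$ and $e^{\sup f}$.
\item[(L2)] Any two points of a connected open set are joined inside it by a path of finite length.
\item[(L3)] The distance $D(x,y)$ is the infimum of the lengths of simple paths. For a simple path $P$ of finite length, $\ell_{D,P}$ is the restriction to $P$ of the one-dimensional Hausdorff measure $\mathcal H^1_D$.
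\item[(L4)] If $u$ is $1$-Lipschitz for $D$, $w\ge0$ is Borel, and $P$ goes from $x$ to $y$, then $\int w\circ u\,d\ell_{D,P}\ge\big|\int_{u(x)}^{u(y)}w(t)\,dt\big|$.
\end{enumerate}
For $R,\delta>0$, define
\[
\lambda_{R,\delta}(D)=\inf\{D(x,y):|x|\le R,\ |x-y|\ge\delta\}.
\]
This is the infimum of the lengths of paths which start at some $x\in\overline{B_R}$ and stop on first hitting $\partial B_\delta(x)$. We call these \textbf{crossings}. They lie in $\overline{B_{R+\delta}}$, and $0<\lambda_{R,\delta}(D)<\infty$ by compactness.

\subsection{Cameron--Martin property}

The Cameron--Martin space $H$ of $h$ is the completion of $\cT$ for the norm given by
\[
\Big\|\phi-\int\phi\,d\sigma\Big\|_H^2=c_d\int|\zeta|^d|\hat\phi(\zeta)|^2\,d\zeta;
\]
see \cite{LSSW}. By the Cameron--Martin theorem \cite[Section 2.4]{Bog}, for $f\in H$ the law of $h+f$ has density $\exp(\langle h,f\rangle_H-\frac12\|f\|_H^2)$ with respect to the law of $h$.

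Fix a countable, sequentially dense additive subgroup of $C_c^\infty(\R^d)$, and let $\cF$ be its image in $\cT$. Each element of $\cT$ is a limit of elements of $\cF$, in $H$ and uniformly at the same time.

\begin{lemma}\label{gauss}
Let $F$ be a real-valued measurable function of $h$.
\begin{enumerate}
\item[(a)] If $\|f_n\|_H\to0$, then $F(h+f_n)\to F(h)$ in probability.
\item[(b)] If $F(h+f)=F(h)$ a.s.\ for each $f\in\cF$, then $F(h)$ is a.s.\ constant.
\item[(c)] For each $x\in\R^d$ there are $f_n\in\cF$ with $\|f_n\|_H\to0$ and $f_n(x)\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is clear if $F$ is continuous on $\cX$. The general case follows from Lusin's theorem, because the law of $h+f_n$ tends to that of $h$ in total variation.

(b) We may assume $F$ is bounded. The Cameron--Martin formula shows that $F(h)-\mathbb EF(h)$ is orthogonal to $e^{\langle h,f\rangle_H}$ for all $f\in\cF$. These variables span a dense subspace of $L^2$.

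(c) Take $\phi\in C_c^\infty$ with $\phi(0)=1$ and set $\phi_k=\phi(k(\cdot-x))$. Then $\phi_k(x)=1$ and $\int\phi_k\,d\sigma\to0$. The functions $\phi_k-\int\phi_k\,d\sigma$ all have the same norm in $H$. They tend weakly to zero, since $\|\hat\phi_k\|_\infty\to0$. By Mazur's lemma, suitable convex combinations of tails of this sequence tend to zero in norm. Approximate these by elements of $\cF$.
\end{proof}

\subsection{Singularity with respect to deterministic measures}

The next lemma expresses the fact that $h$ has no pointwise values.

\begin{lemma}\label{nopoint}
Let $\nu\in\cM$ be deterministic, let $\kappa>0$, and let $h\mapsto\pi_h\in\cM$ be measurable. Let $F(h,\cdot)$ be the density of the absolutely continuous part of $\pi_h$ with respect to $\nu$. Suppose that for each $f\in\cF$, a.s.
\begin{equation}\label{density}
F(h+f,x)=e^{\kappa f(x)}F(h,x)
\end{equation}
for $\nu$-a.e.\ $x$ at which both sides are positive. Then a.s.\ $\pi_h\perp\nu$.
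\end{lemma}

\begin{proof}
Differentiation along dyadic cubes gives a finite, jointly measurable version of $F$. By Fubini's theorem, for $\nu$-a.e.\ $x$ it is a.s.\ true that \eqref{density} holds for every $f\in\cF$ for which both sides are positive. Fix such an $x$ and take $f_n$ from Lemma~\ref{gauss}(c). On the event $F(h,x)>0$, the ratio $F(h+f_n,x)/F(h,x)$ is either $0$ or $e^{\kappa f_n(x)}$, and the latter tends to $e^\kappa\ne1$. By Lemma~\ref{gauss}(a), the ratio tends to $1$ in probability on this event. So $F(h,x)=0$ a.s.
\end{proof}

\begin{lemma}\label{singular}
Let $D_h$ be a Weyl metric, $\mu_h$ a Weyl measure, and $\nu\in\cM$ deterministic. Almost surely $\mu_h\perp\nu$, and $\ell_{D_h,P}\perp\nu$ for every simple path $P$ of finite $D_h$-length.
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{nopoint} with $\pi_h=\mu_h$.

For the second, consider the pairs $(h,P)\in\cX\times C([0,1],\R^d)$ such that $P$ is simple, has finite $D_h$-length, and $\ell_{D_h,P}$ is not singular to $\nu$. They form a Borel set, because $\ell_{D_h,P}$ is the weak limit of $\sum_k D_h(P(\frac{k}{2^n}),P(\frac{k+1}{2^n}))\,\delta_{P(k/2^n)}$. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec}, its projection $A\subset\cX$ is universally measurable and admits a universally measurable selection $h\mapsto P_h$.

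Put $\pi_h=\ell_{D_h,P_h}$ for $h\in A$ and $\pi_h=0$ otherwise. If $h$ and $h+f$ both lie in $A$, then (L1) and (L3) give
\[
\pi_{h+f}=e^{\xi f}\mathcal H^1_{D_h}=e^{\xi f}\pi_h\qquad\text{on }P_h\cap P_{h+f}.
\]
For $\nu$-a.e.\ point outside this intersection, one of the two densities is zero. So Lemma~\ref{nopoint} applies and shows that $A$ has probability zero.
\end{proof}

\section{Approximation theorem for length metrics}\label{sec:approx}

We deduce Theorem~\ref{main} from four propositions. Only the first is probabilistic. We write $C_c=C_c(\R^d)$.

\begin{prop}\label{large}
In the setting of Theorem~\ref{main}, the following holds almost surely. For all $R,\delta,M,\e>0$ there is $f\in C_c$ with
\[
\lambda_{R,\delta}(e^{\xi f}\cdot D_h)\ge M\qquad\text{and}\qquad\int_{\overline{B_R}}e^{\gamma f}\,d\mu_h\le\e.
\]
\end{prop}

\begin{prop}\label{decrease}
Let $\fd\in\cL$, let $K\subset\R^d$ be compact, and let $\e>0$. There are $R,\delta,M>0$ with $K\subset B_R$ such that the following holds. For each $D\in\cL$ with $\lambda_{R,\delta}(D)\ge M$, there is a nonpositive $f\in C_c$ with $|e^f\cdot D-\fd|\le\e$ on $K\times K$.
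\end{prop}

Any $D\in\cL$ can be made to satisfy the hypothesis by multiplying it by a large constant on $\overline{B_{R+\delta}}$. So the conformal class of \emph{every} $D\in\cL$ is dense in $\cL$. For Euclidean $D$ and boundedly compact $\fd$, this approximation is the main result of \cite{CG24}.

\begin{prop}\label{mass}
Let $D\in\cL$, and let $\mu\in\cM$ charge every nonempty open set. For each $z\in\R^d$ and $m>0$ there are $f_n\in C_c$ with $(e^{\xi f_n}\cdot D,e^{\gamma f_n}\mu)\to(D,\mu+m\delta_z)$.
\end{prop}

\begin{prop}\label{field}
Let $\nu_0$ be the sum of Lebesgue measure and $\sigma$. Let $D\in\cL$ and $\mu\in\cM$. Suppose that $\mu\perp\nu_0$ and that $\ell_{D,P}\perp\nu_0$ for every simple path $P$ of finite length. For each $\psi\in C_c$ there are $\psi_n\in C_c$ with
\[
(\psi_n,e^{\xi\psi_n}\cdot D,e^{\gamma\psi_n}\mu)\to(\psi,D,\mu)\ \text{ in }\cX\times\cL\times\cM,\qquad\int\psi_n\,d\sigma\to\int\psi\,d\sigma.
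\]
\end{prop}

\subsection{Proof of Theorem~\ref{main}}\label{sec:mainproof}

Fix an outcome for which the conclusions of Proposition~\ref{large} and of Lemma~\ref{singular}, with $\nu=\nu_0$, hold, and for which $\mu_h$ has full support. Let $\mathcal C$ be the closure in $\cL\times\cM$ of $\{(e^{\xi f}\cdot D_h,e^{\gamma f}\mu_h):f\in C_c\}$.

Given $\fd,K,\e$, take $R,\delta,M$ from Proposition~\ref{decrease}. Apply Proposition~\ref{large}, and then apply Proposition~\ref{decrease} to the resulting metric. The second step does not increase the measure. So we obtain a metric within $\e$ of $\fd$ on $K\times K$, together with a measure giving mass at most $\e$ to $K$. Thus $(\fd,0)\in\mathcal C$ for all $\fd\in\cL$. By Proposition~\ref{mass}, $\mathcal C$ is stable under adding a point mass to the measure. Finite sums of point masses are dense in $\cM$, so $\mathcal C=\cL\times\cM$.

Now let $\mathcal U\subset\cX\times\cL\times\cM$ be open and nonempty. The functions $\phi\in C_c^\infty$ with $\int\phi\,d\sigma=0$ are dense in $\cX$, since the spherical average can be corrected by a bounded function supported in a thin shell. We can therefore choose such a $\phi$, and $f_1\in C_c$, with
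\[
(h+\phi,\ e^{\xi f_1}\cdot D_h,\ e^{\gamma f_1}\mu_h)\in\mathcal U.
\]
The last two coordinates satisfy the hypotheses of Proposition~\ref{field}. Apply it with $\psi=\phi-f_1$ and put $g_n=f_1+\psi_n$. Then $(h+g_n,e^{\xi g_n}\cdot D_h,e^{\gamma g_n}\mu_h)$ converges to the displayed point, and $\int g_n\,d\sigma\to0$. Hence there are $g_n'\in\cF$ with $\|g_n'-g_n\|_\infty\to0$. By (L1), replacing $g_n$ by $g_n'$ does not change the limit. This proves that the orbit under $\cF$ is dense.

In particular, a.s.\ $(h+f,D_{h+f},\mu_{h+f})\in\mathcal U$ for some $f\in\cF$. As $\cF$ is countable, one deterministic $f\in\cF$ works with positive probability. The laws of $h+f$ and $h$ are equivalent, so $(h,D_h,\mu_h)\in\mathcal U$ with positive probability. \qed

\subsection{Increasing distances while keeping the mass small}

\begin{proof}[Proof of Proposition~\ref{large}]
By monotonicity it suffices to treat fixed $R$ and $\delta$. Put $p=\gamma/\xi$, $W=\overline{B_{R+\delta}}$ and $\lambda=\lambda_{R,\delta}$. Let $\mathcal A$ be the set of positive $\rho\in C(W)$ with $\int\rho\,d\ell_{D_h,P}\ge1$ for every crossing $P$ of finite length. This set is convex. Define
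\[
\Mod(h)=\inf_{\rho\in\mathcal A}\int_W\rho^p\,d\mu_h.
\]
It is enough to show that $\Mod(h)=0$ a.s. Indeed, we can then take $e^{\xi f}=M\rho$ on $W$, for a suitable $\rho\in\mathcal A$.

\medskip\noindent\emph{Case $p>1$.} The space $L^p(\mu_h|_W)$ is uniformly convex. So all minimizing sequences in $\mathcal A$ converge in this space to the same function $\rho_*$. Let $\pi_h=\rho_*^p\mu_h|_W$, a measure of total mass $\Mod(h)$.

For $f\in\cF$, the function $\rho_f=e^{\xi f}/\lambda(D_{h+f})$ belongs to $\mathcal A$, and
\[
\pi_h^f:=\rho_f^p\,\mu_h|_W=\lambda(D_{h+f})^{-p}\,\mu_{h+f}|_W.
\]
Since $\cF+\R$ is dense in $C(W)$, we have $\Mod(h)=\inf_{f\in\cF}\pi_h^f(W)$. Thus $\pi_h$ is the limit in total variation of any sequence in the countable set $\{\pi_h^f:f\in\cF\}$ whose total masses tend to the infimum. In particular $\pi_h$ is measurable, and it depends only on that set.

For $g\in\cF$ we have $\pi_{h+g}^f=\pi_h^{f+g}$, and $\cF$ is a group. Hence $\pi_{h+g}=\pi_h$ a.s. By Lemma~\ref{gauss}(b), applied to the integrals of countably many test functions, $\pi_h$ a.s.\ equals a deterministic measure $\pi$. Now $\pi\ll\mu_h$ by construction, while $\mu_h\perp\pi$ by Lemma~\ref{singular}. So $\pi=0$.

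\medskip\noindent\emph{Case $p<1$.} Cover $\overline{B_R}$ by finitely many closed balls of radius $\delta/4$. For one such ball $A$, let $u=D_h(A,\cdot)$. There is $b>0$ such that $u\ge b$ at the end of every crossing which starts in $A$.

Among $n$ disjoint open subintervals of $(0,b)$ of length $b/n$, choose $I$ with $\mu_h(W\cap u^{-1}(I))\le\mu_h(W)/n$. Let $w$ be continuous and zero outside $I$, with $0\le w\le2n/b$ and $\int w=1$. By (L4), $w\circ u$ has integral at least $1$ along each crossing starting in $A$. Moreover,
\[
\int_W(w\circ u)^p\,d\mu_h\le(2/b)^p\,n^{p-1}\mu_h(W)\to0\qquad\text{as }n\to\infty.
\]
Summing these functions over the balls $A$ and adding $1/n$ gives an element of $\mathcal A$. Since $t\mapsto t^p$ is subadditive, it follows that $\Mod(h)=0$.
\end{proof}

\subsection{Decreasing distances to a prescribed metric}\label{sec:decrease}

An \textbf{embedded graph} consists of a finite set of vertices in $\R^d$ and finitely many arcs of finite $\fd$-length joining distinct vertices, whose interiors avoid each other and the vertices. The rerouting in the next proof is adapted from \cite[Section 2.1]{CG24}, where it is applied to geodesics. In our setting geodesics need not exist.

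\begin{lemma}\label{graph}
Let $\fd\in\cL$, let $V_0\subset\R^d$ be finite and nonempty, and let $a,r>0$. There is a connected embedded graph $\Gamma$ without multiple edges, with vertex set $V\supset V_0$ and edges of Euclidean diameter less than $r/20$, such that
\begin{align}
d_\Gamma(c,c')&\le\fd(c,c')+a&&(c,c'\in V_0),\label{g1}\\
d_\Gamma(v,V_0)&\le\fd(v,V_0)+3a&&(v\in V).\label{g2}
\end{align}
Here $d_\Gamma$ is the graph distance in which the edge $vw$ has weight $\fd(v,w)$.
\end{lemma}

\begin{proof}
We first show that an embedded graph can be enlarged to contain a path of length at most $\fd(x,y)+a$ between two given vertices $x,y$.

For an arc $e$, let $\Delta(e)$ be its length minus the distance between its endpoints. By the triangle inequality, passing to a subarc does not increase $\Delta$. By the definition of length, we can subdivide the edges so that $\sum_e\Delta(e)\le a/2$. Take a simple path $P$ from $x$ to $y$ of length at most $\fd(x,y)+a/2$. Follow $P$ until it first meets a closed edge $e$, and replace the part between that time and its last visit to $e$ by a subarc of $e$. Continue along $P$ in the same way with the remaining edges. Each edge is used at most once, so the length increases by at most $a/2$. What remains of $P$ is finitely many arcs whose interiors avoid the old edges. Adding these arcs, and subdividing at their endpoints and at any old vertices on them, gives an embedded graph.

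Starting from $V_0$, do this for each pair of points of $V_0$. Subdivide the result into edges of length at most $a$, and call it $\Gamma_1$. Next, for each vertex $v$ of $\Gamma_1$, add a path from $v$ to $V_0$ of length at most $\fd(v,V_0)+a$. A point $z$ on this path is joined along it to $V_0$ by a path of length at most
\[
\fd(v,V_0)+a-\fd(v,z)\le\fd(z,V_0)+a.
\]
A point $z\in\Gamma_1$ is joined to a vertex of $\Gamma_1$ by an arc of length at most $a$. So it is joined to $V_0$ by a path in the graph of length at most $\fd(z,V_0)+3a$. A final subdivision removes multiple edges and makes the diameters small. The weight of an edge is at most its length, so \eqref{g1} and \eqref{g2} follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{decrease}]
We may assume that $K=[-k,k]^d$ for a positive integer $k$. Let $a\in(0,1/3)$ be small and put $L=2^{d+2}\sqrt d$. Choose $r\in(0,a)$, with $1/r$ an integer, such that
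\begin{equation}\label{small}
\fd(x,y)\le a\qquad\text{whenever }x\in K\text{ and }|x-y|\le Lr.
\end{equation}
Let $V_0=K\cap r\mathbb Z^d$, and let $\Gamma$ be given by Lemma~\ref{graph}, with edge set $E$.

Cut each edge $e$ into three consecutive closed arcs, and call the middle one $I_e$. Let $S_v$ be the union of the outer arcs which contain the vertex $v$. Among all the sets $S_v$ and $I_e$, the only intersecting pairs are $S_v,I_e$ with $v$ an endpoint of $e$. Choose $\delta\in(0,r/100)$ so that every other pair is more than $10\delta$ apart, and so that $V$ is more than $10\delta$ from each $I_e$.

Write $N_s(A)$ for the open Euclidean $s$-neighborhood of $A$, and put $U_v=N_\delta(S_v)$. These sets are connected and disjoint. Choose $R$ with $N_{Lr}(K\cup\Gamma)\subset B_R$, and let $M=1+\diam_\fd\overline{B_R}$. From now on, $D\in\cL$ satisfies $\lambda_{R,\delta}(D)\ge M$.

\medskip\noindent\emph{Step 1: prescribing the edge lengths.} Let $\chi_e:\R^d\to[0,1]$ be continuous, equal to $1$ on $N_\delta(I_e)$ and to $0$ outside $N_{2\delta}(I_e)$. For $t\in[0,\infty)^E$, set
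\[
D_t=\exp\Big(-\sum_et_e\chi_e\Big)\cdot D.
\]
Consider a path which starts in $B_R$ and has $D_t$-length less than $M$. If it misses every $N_{2\delta}(I_e)$, then it stays within $\delta$ of its starting point. If it meets $N_{2\delta}(I_e)$, then it stays in $N_{3\delta}(I_e)$. Otherwise it would cross the collar between these two sets, where the conformal factor is $1$, at a cost of at least $M$. In both cases its diameter is less than $r/2$. Thus
\begin{equation}\label{confine}
x\in B_R,\quad D_t(x,y)<M\quad\Longrightarrow\quad|x-y|<r/2.
\end{equation}
If such a path joins $U_v$ to $U_w$ with $v\ne w$, then we are in the second case. Both $S_v$ and $S_w$ are then within $4\delta$ of $I_e$, so $e=vw$.

It follows that $D_t(U_v,U_w)\ge M$ when $v\ne w$ are not adjacent. It also follows that for $e=vw$, the quantity $\min\{M,D_t(U_v,U_w)\}$ depends only on $t_e$. This function of $t_e$ is continuous and equals $M$ at zero. It tends to $0$ as $t_e\to\infty$, because by (L2) some path of finite length joins $U_v$ to $U_w$ inside $N_\delta(I_e)$. By the intermediate value theorem, we can fix $t$ so that
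\begin{equation}\label{edges}
D_t(U_v,U_w)\ge\fd(v,w)\quad\text{for all }v,w\in V,\quad\text{with equality when }vw\in E.
\end{equation}

\medskip\noindent\emph{Step 2: filling the space around the graph.} The cubes $Q_c=c+(-2r/3,2r/3)^d$, $c\in V_0$, cover $K$. Color $c$ by the class of $c/r$ modulo $2$, and order the $2^d$ colors. Distinct cubes of the same color are at least $2r/3$ apart. Define
\[
Z_c=\bigcup_{v\in V}U_v\ \cup\bigcup_{c'\text{ of earlier color than }c}Q_{c'},\qquad O_c=\{x\in Q_c:D_t(x,Z_c)>a\}.
\]
Let $\cO$ be the family consisting of the sets $U_v$, with label $v$, and the nonempty sets $O_c$, with label $c$. Its members are open and disjoint, and each lies within $\sqrt d\,r$ of its label. We claim that for $x,y\in K$ and distinct $O,O'\in\cO$ with labels $v,v'$,
\begin{equation}\label{sep}
D_t(O,O')\ge\fd(v,v'),\qquad D_t(x,O)\ge\fd(x,v)-a,\qquad D_t(x,y)\ge\fd(x,y)-a.
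\end{equation}
For a pair $U_v,U_{v'}$, the first bound is \eqref{edges}. In all other cases we may assume that the left side is less than $M$. Then \eqref{confine} and \eqref{small} show that the $\fd$-distance on the right is at most $a$. This proves the last two bounds. For the first, note that $O$ and $O'$ are less than $r/2$ apart, so they do not come from two cubes of the same color. Hence one of them is some $O_c$ and the other lies in $Z_c$. This gives $D_t(O,O')\ge a$.

\medskip\noindent\emph{Step 3: the lower bound.} Let $\varphi\in C_c$ be any function supported in $\bigcup\cO$, and let $D'=e^\varphi\cdot D_t$. We claim that
\begin{equation}\label{lower}
D'(x,y)\ge\fd(x,y)-2a\qquad(x,y\in K).
\end{equation}
The support of $\varphi$ is a disjoint union of compact sets $C_O\subset O$, $O\in\cO$. Take a path from $x$ to $y$. If it misses these sets, the last bound in \eqref{sep} applies. Otherwise let $C_{O_1}$ be the first one it hits, let $C_{O_2}$ be the first one it hits after its last visit to $C_{O_1}$, and so on. We have $\varphi=0$ on the pieces in between. So the $D'$-length of the path is at least
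\[
D_t(x,O_1)+\sum_{i=1}^{n-1}D_t(O_i,O_{i+1})+D_t(O_n,y).
\]
Now \eqref{lower} follows from \eqref{sep} and the triangle inequality for $\fd$.

\medskip\noindent\emph{Step 4: the upper bound.} A \emph{connector} is a path of finite length contained in one member of $\cO$. We will list finitely many connectors and then make them short.

For each edge $e=vw$, choose a path $P_e$ from $U_v$ to $U_w$ of $D_t$-length at most $\fd(v,w)+a/|E|$. Join its ends to $v$ and $w$ by connectors.

Next let $X$ be a finite $a$-net of $(K,D_t)$. From each $x\in X$ we build a route to a vertex, in rounds. Suppose the current point $y$ lies in $Q_c$. If $D_t(y,Z_c)>2a$, move along the straight segment toward $c\in Z_c$ until the distance to $Z_c$ equals $2a$. The traversed segment lies in $O_c$, so by (L2) we can replace it by a connector. In either case, finish the round by following a path of $D_t$-length less than $3a$ into $Z_c$. We are now in some $U_v$ or in a cube of an earlier color. So after at most $2^d$ rounds we are in some $U_v$, and we end with a connector to $v$.

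By \eqref{confine}, each round moves the point by at most $2\sqrt d\,r$. Hence $|x-v|\le Lr$, and \eqref{small} gives $\fd(x,v)\le a$ and $\fd(v,V_0)\le2a$. By \eqref{g2}, some $c_x\in V_0$ has $d_\Gamma(v,c_x)\le5a$.

Choose $\varphi\le0$ as in Step 3, so negative on the listed connectors that the sum of their $D'$-lengths is at most $a$. Then $D'\le D_t$. A shortest path in $\Gamma$ uses each edge at most once, so
\begin{equation}\label{upper}
D'(v,w)\le d_\Gamma(v,w)+2a\qquad(v,w\in V).
\end{equation}
For $x\in X$ we obtain $D'(x,c_x)\le(3\cdot2^d+8)a$ and $\fd(x,c_x)\le6a$. Every point of $K$ is within $D_t$-distance $a$ of a point of $X$, and by \eqref{sep} it is within $\fd$-distance $2a$ of that point. So each point of $K$ is within $C_da$ of one point of $V_0$ in both $D'$ and $\fd$, where $C_d$ depends only on $d$. By \eqref{upper} and \eqref{g1},
\[
D'(x,y)\le\fd(x,y)+(4C_d+3)a\qquad(x,y\in K).
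\]
With \eqref{lower}, this proves the proposition for $f=\varphi-\sum_et_e\chi_e$ and $a$ small enough.
\end{proof}

\section{Changing the measure and the field without changing the metric}\label{sec:change}

\subsection{Proof of Proposition~\ref{mass}}

We raise the field on most of a small ball and lower it along a fine network. This idea comes from \cite[Section 11.2]{BG} and \cite[Section 4]{CG23}.

Fix $\eta>0$ and an open ball $B\subset B_\eta(z)$ with $\diam_D\overline B\le\eta$. Choose $T>0$ with $e^{\gamma T}\mu(B)/2\ge\mu(B)+m$. Pick $o\in B$ which is not an atom of $\mu$. All but countably many rays from $o$ are $\mu$-null. Since $d\ge2$, we can find a finite $\eta e^{-\xi T}$-net $X\subset B$ of $(\overline B,D)$ such that the segments $[o,x]$, $x\in X$, are all $\mu$-null. Their union has a connected open neighborhood $O\subset B$ with $\mu(\overline O)<\mu(B)/2$. Join $o$ to each $x\in X$ by a path of finite length in $O$.

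Take continuous functions $\chi_1,\chi_2$ with values in $[0,1]$ as follows. The function $\chi_1$ has compact support in $B\setminus\overline O$ and equals $1$ on a set of mass at least $\mu(B)/2$. The function $\chi_2$ has compact support in $O$ and equals $1$ on the chosen paths. Put $f=t\chi_1-n\chi_2$ and $D'=e^{\xi f}\cdot D$. First choose $n$ so large that each chosen path has $D'$-length at most $\eta$. Then use the intermediate value theorem to choose $t\in[0,T]$ with
\[
\int_Be^{\gamma f}\,d\mu=\mu(B)+m.
\]
Since $D'\le e^{\xi T}D$, we have $\diam_{D'}\overline B\le4\eta$. The metrics $D$ and $D'$ give the same length to paths outside $B$. Cutting a path at its first and last visits to $\overline B$ therefore shows that $|D'-D|\le4\eta$ everywhere.

The signed measure $e^{\gamma f}\mu-\mu$ is carried by $B_\eta(z)$, has total mass $m$, and has total variation at most $m+2\mu(B)$. So it converges to $m\delta_z$ as $\eta\to0$. \qed

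\subsection{Proof of Proposition~\ref{field}}

Fix a compact set $K$ and $s,\eta>0$. Let $S$ be the support of $\psi$, let $\nu=\nu_0|_S$, and put
\[
\|\phi\|_*=\|\phi\|_{H^{-s}}+\Big|\int\phi\,d\sigma\Big|.
\]
It suffices to find $\tilde\psi\in C_c$ such that $\|\tilde\psi-\psi\|_*\le2\eta$, $|e^{\xi\tilde\psi}\cdot D-D|\le6\eta$ on $K\times K$, and $\int|e^{\gamma\tilde\psi}-1|\,d\mu\le\eta$. We will use the following consequence of Rellich's theorem. If $\phi$ is continuous and supported in $S$, and $\omega_j\to1$ weakly in $L^2(\nu)$, then $\|\phi\omega_j-\phi\|_*\to0$.

\medskip\noindent\emph{Step 1: concentrating on level sets.} Let $u:\R^d\to\R$ be continuous. We claim that there are continuous $w_j:\R\to\R$, with supports of Lebesgue measure less than $\eta$, such that $w_j\circ u\to1$ weakly in $L^2(\nu)$.

The measure $\tau=u_*\nu$ is carried by a bounded half-open interval $I$. Fix $n$ with $|I|/n<\eta$. Divide $I$ into $j$ equal half-open intervals $J$, and divide each $J$ into $n$ equal half-open parts. Let $J'$ be a part of $J$ of largest $\tau$-mass. Define $w_j=\tau(J)/\tau(J')$ on $J'$ whenever $\tau(J)>0$, and $w_j=0$ elsewhere. Then $0\le w_j\le n$ and $\int_Jw_j\,d\tau=\tau(J)$ for each $J$. Testing against continuous functions shows that $w_j\to1$ weakly in $L^2(\tau)$. We can make $w_j$ continuous by a modification of norm at most $1/j$ in $L^2(\tau)$ which enlarges the support as little as we wish. Composition with $u$ is a linear isometry from $L^2(\tau)$ into $L^2(\nu)$, so it preserves weak convergence. This proves the claim.

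Let $x_1,\dots,x_q$ be an $\eta$-net of $(K,D)$, and put $u_i=D(x_i,\cdot)$. Apply the claim to $u_1,\dots,u_q$ in turn, each time multiplying the current function by $w_j\circ u_i$ with $j$ large. We obtain $\psi'\in C_c$, supported in $S$, and closed sets $E_i\subset\R$ of measure less than $\eta$, such that $\|\psi'-\psi\|_*\le\eta$ and $\psi'=0$ outside $u_i^{-1}(E_i)$ for every $i$.

Suppose $\tilde\psi\in C_c$ vanishes wherever $\psi'$ does. For $x,y\in K$, choose $i$ with $D(x_i,x)\le\eta$. By (L4) with $w=\mathbf 1_{\R\setminus E_i}$,
\begin{equation}\label{fieldlower}
(e^{\xi\tilde\psi}\cdot D)(x,y)\ge|u_i(y)-u_i(x)|-\eta\ge D(x,y)-3\eta.
\end{equation}

\medskip\noindent\emph{Step 2: avoiding the measure and the short paths.} Let $X$ be a finite $\eta e^{-\xi\|\psi'\|_\infty}$-net of $(K,D)$. Join each pair of distinct points $x',y'\in X$ by a simple path of length at most $D(x',y')+\eta$. Let $\pi$ be the sum of $\mu|_S$ and the length measures of these paths. By hypothesis $\pi\perp\nu$. So there are continuous $\chi_j:\R^d\to[0,1]$ with $\chi_j\to1$ in $L^2(\nu)$ and $\chi_j\to0$ in $L^1(\pi)$.

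Take $\tilde\psi=\psi'\chi_j$ with $j$ large. Then $\|\tilde\psi-\psi'\|_*\le\eta$ and $\int|e^{\gamma\tilde\psi}-1|\,d\mu\le\eta$, and the length of each chosen path changes by at most $\eta$. Each point of $K$ is within distance $\eta$ of a point of $X$ in both $D$ and $e^{\xi\tilde\psi}\cdot D$. Hence $e^{\xi\tilde\psi}\cdot D\le D+6\eta$ on $K\times K$. Together with \eqref{fieldlower}, this completes the proof. \qed

\section{The supercritical metric and the case of equal exponents}\label{sec:further}

In this section $d=2$.

\subsection{Proof of Theorem~\ref{super}}

We use the following facts from \cite[Sections 1.2 and 1.3]{DG23}. The metric $D_h$ is a lower semicontinuous length metric with values in $[0,\infty]$, and its paths of finite length are Euclidean continuous. It satisfies Weyl scaling for all continuous functions simultaneously. If $K_1,K_2$ are fixed disjoint nondegenerate continua in a fixed connected open set, then a.s.\ a path of finite length joins them within that set. Finally, $D_h$ is the limit in probability of metrics of the form $\mathfrak a_\e^{-1}e^{\xi h_\e}\cdot|x-y|$, with $h_\e$ continuous.

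The last fact shows that the support is contained in the closure of $\cL$. For the converse, fix $\fd\in\cL$. We will adapt Section~\ref{sec:decrease}.

Let $G$ be the set of points lying on a nonconstant path of finite length. Almost surely, every rectangle with rational corners is crossed in both directions by paths of finite length. So every rational square annulus contains a loop of finite length surrounding its hole. In particular $G$ is dense. Using chains of small intersecting loops, we get the following substitute for (L2): any two points of $G$ in a connected open set are joined inside it by a path of finite length.

Given $K=[-k,k]^2$ and $a\in(0,1/3)$, define $\Gamma,U_v,R,\delta,M$ as in the proof of Proposition~\ref{decrease}. By lower semicontinuity and compactness, $\lambda_{R,\delta}(D_h)>0$. So there is $f_0\in C_c$ such that $D=D_{h+f_0}$ has $\lambda_{R,\delta}(D)\ge M$.

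Step 1 of that proof applies to $D$, using the substitute for (L2). We omit the sets $O_c$ and take $\cO=\{U_v:v\in V\}$. Then \eqref{sep} and \eqref{lower} hold with the same proofs. In Step 4 we omit the routes from $X$. We choose points $v^*\in G\cap(U_v\setminus\{v\})$, and join the ends of each $P_e$ to the points $v^*$ by connectors in the connected open sets $U_v\setminus\{v\}$. In place of \eqref{upper} we obtain, using \eqref{g1},
\begin{equation}\label{net}
D'(c^*,\tilde c^*)\le\fd(c,\tilde c)+3a\qquad(c,\tilde c\in V_0).
\end{equation}

Each $P_e$ lies in $N_{3\delta}(I_e)$, so none of the paths used meets the vertex $z_0=(1,0)\in V_0$. We may therefore add to $\varphi$ any multiple of a bump function supported in a sufficiently small neighborhood of $z_0$, without affecting \eqref{lower} or \eqref{net}. Since $z_0\in\partial B_1$, we can use this to arrange that $D'=D_{h+f}$ for some $f\in C_c$ with $\int f\,d\sigma=0$.

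Now let $k\to\infty$ and $a\to0$. We have $|c-c^*|\le r<a$, so \eqref{lower} and \eqref{net} give $D_{h+f}\to\fd$ in the topology on lower semicontinuous functions. This remains true if the functions $f$ are replaced by elements of $\cF$ at uniform distance tending to zero. As in the last paragraph of Section~\ref{sec:mainproof}, every neighborhood of $\fd$ has positive probability. \qed

\subsection{Proof of Proposition~\ref{sharp}}

We add to the LQG metric a shortcut whose length is a chaos measure. Let $J:[0,1]\to B_{1/2}$ be a von Koch arc with its standard parametrization, so that
\[
|J(s)-J(t)|\asymp|s-t|^{1/\alpha},\qquad\alpha=\log4/\log3>1.26.
\]
We also write $J$ for its image. Let $D_h$ be the $\gamma_0$-LQG metric, with $\gamma_0$ small. Its Weyl exponent $\xi$ is at most $\gamma_0/2$. Put $Q=2/\gamma_0+\gamma_0/2$. By \cite[Theorem 1.7]{DFGPS}, the Euclidean metric is locally H\"older continuous with respect to $D_h$ with any exponent less than $1/(\xi(Q+2))$. Since $\xi(Q+2)\le(1+\gamma_0/2)^2<1.2$, a.s.\ there is $c>0$ with $D_h(y,z)\ge c|y-z|^{1.2}$ for all $y,z\in J$.

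Let $\pi_h$ be the $\xi$-Gaussian multiplicative chaos of $h$ with respect to the image of Lebesgue measure under $J$ \cite{Ber}. It satisfies Weyl scaling. By Lemma~\ref{gauss}(b), it a.s.\ charges every subarc. On $B_1$ the covariance of $h$ is $\log(1/|y-z|)$. So if $\binom n2\xi^2/\alpha<1$, then
\[
\mathbb E\big[\pi_h(J[s,t])^n\big]\le C\int_{[s,t]^n}\prod_{i<j}|t_i-t_j|^{-\xi^2/\alpha}\,dt_1\cdots dt_n\le C'|t-s|^{n-1}.
\]
Take $n=100$, and $\gamma_0$ small enough for this to apply. Kolmogorov's criterion gives $\pi_h(J[s,t])\le C|t-s|^{0.97}$ for a random constant $C$. As $0.97\alpha>1.2$, there is a random $C\ge1$ with
\begin{equation}\label{koch}
\pi_h(J[s,t])\le C\,D_h(J(s),J(t))\qquad(0\le s\le t\le1).
\end{equation}

Define $\widetilde D_h(x,y)$ as the infimal cost of a finite concatenation, from $x$ to $y$, of pieces of two kinds. A path of finite $D_h$-length costs its length, and a subarc of $J$ costs its $\pi_h$-mass. The entry and exit points on $J$ can be restricted to a countable dense set, so $\widetilde D_h$ is measurable.

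We check that $\widetilde D_h\in\cL$. Clearly
\[
\min\{D_h(x,y),\,D_h(x,J)+D_h(y,J)\}\le\widetilde D_h(x,y)\le D_h(x,y).
\]
By \eqref{koch}, the injective function $J(t)\mapsto\pi_h(J[0,t])/C$ extends to a function $u$ on $\R^2$ which is $1$-Lipschitz for $D_h$. Along either kind of piece, $u$ changes by at most the cost, so $u$ is also $1$-Lipschitz for $\widetilde D_h$. Suppose that $\widetilde D_h(x_n,x)\to0$. If $x\notin J$, the lower bound gives $x_n\to x$. If $x\in J$, then $D_h(x_n,J)\to0$ and $u(x_n)\to u(x)$, so again $x_n\to x$. Thus $\widetilde D_h$ is a metric inducing the Euclidean topology. It is a length metric, since the $\widetilde D_h$-length of a concatenation is at most its cost.

Replacing $h$ by $h+f$ weights both kinds of cost by $e^{\xi f}$. For $x,y$ near a point $z$, nearly optimal concatenations for either field stay near $z$. So $\widetilde D_{h+f}(x,y)/\widetilde D_h(x,y)\to e^{\xi f(z)}$ as distinct points $x,y$ tend to $z$. Hence the length metrics $\widetilde D_{h+f}$ and $e^{\xi f}\cdot\widetilde D_h$ assign the same length to every path, and they are equal. So $\widetilde D_h$ is a $\xi$-Weyl metric.

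Let $\mu_h$ be the sum of $\pi_h$ and the $\xi$-Gaussian multiplicative chaos of $h$ with respect to Lebesgue measure. This is a $\xi$-Weyl measure. Almost surely, $(\widetilde D_h,\mu_h)$ belongs to the closed set
\[
\{(\fd,\fm)\in\cL\times\cM:\fd(J(0),J(1))\le\fm(J)\}.
\]
This set does not contain the pair formed by the Euclidean metric and the zero measure. \qed

\end{document}
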